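\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ad}{ad}

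\begin{document}
\title{Conservation laws that depend nonlinearly on functions:\\ Noether $1\tfrac12$ with nonlinear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the generic local form of families of conservation laws that depend nonlinearly on functions which are subject to nonlinear differential constraints. For analytic systems and constraints without syzygies, all such families come from linear ones by differential substitution if and only if there is no vector field along which the system and the constraints both have first integrals. When there are such vector fields, any further nonlinearity enters through the first integrals. For two independent variables, this leads to a complete classification. An example shows that the hypotheses on the two systems cannot be omitted.
\end{abstract}

\section{Introduction}

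Noether's two theorems concern variational symmetries that depend on constants and on completely arbitrary functions. Hydon \& Mansfield \cite{HM} treated the intermediate case, in which the functions satisfy linear differential constraints. Hydon \& King \cite[Theorem 3.1]{HK} extended that result, `Noether $1\frac12$', to systems of partial differential equations (PDEs) that need not be variational. Suppose that a family of conservation laws is linear homogeneous in functions $g(x)$, which are subject to a complete set of linear constraints $\sD g=0$. Their theorem states that the family is equivalent to
\begin{equation}\label{HK}
\lambda\cdot\sD g-g\cdot\sD^\dag\lambda,
\end{equation}
where $\lambda(x,[u])$ satisfies $\sD^\dag\lambda=0$ on solutions. Thus the family maps the given system to a linear one. Wolf \cite{Wolf} and Anco, Bluman \& Wolf \cite{ABW} had used identities of this kind to linearize PDEs. For arbitrary functions of some of the independent variables, see also Rosenhaus \& Shankar \cite{RS}, Popovych \& Bihlo \cite{PB} and Anco \& Recio \cite{AR}.

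These reductions start from a linear family with linear constraints. To see what may happen otherwise, consider the following PDE and constraint:
\[
u_t=u_{xx}+u_x^2,\qquad g_t=-g_{xx}-g_x^2 .
\]
They admit the family $D_t\{e^{u+g}\}+D_x\{(g_x-u_x)e^{u+g}\}$. Its nonlinearity is only apparent, for it is obtained from \eqref{HK} by taking $\lambda=e^u$ and substituting $e^g$ for $g$. On the other hand, the Liouville equation $u_{xt}=e^u$ with the constraint $g_t=0$ admits
\[
D_t\,\Phi\big(x,\,u_{xx}-\tfrac12u_x^2,\,g\big)
\]
for every $\Phi$, and in general no substitution makes this linear. Here the PDE and the constraint both have first integrals along $D_t$.

We show that first integrals in a common direction are the only obstruction to removing both linearity assumptions from the theorem of Hydon \& King. There is no restriction on the orders of the equations or of the family, or on the number $N\ge2$ of independent variables. We require one of the two systems to have no syzygies, and the other to satisfy a weaker condition, purity. Unlike the linear theorem, the nonlinear one is false if either requirement is omitted.

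After some preliminaries (Section 2), we determine when a bilinear expression in the solutions of two linear systems satisfies a linear PDE (Section 3). This is applied to the Taylor series of a multiplier to prove the main result, Theorem \ref{main} (Section 4). For $N=2$, every family turns out to be a sum of families of the two kinds shown above (Section 5). Examples illustrate the results and their limits (Section 6).

\section{Preliminaries}

\subsection{Systems, constraints and families}

Let $x=(x^1,\dots,x^N)$, $N\geq2$, and let $D_i$ be the total derivatives. We consider a system $\cA(x,[u])=0$ and constraints $\mathcal B(x,[g])=0$, where square brackets denote dependence on finitely many derivatives. Both are real analytic orthonomic systems on connected domains, with all integrability conditions included (see \cite[Section 2.1]{HK}). Their parametric derivatives are denoted by $a=(a^\nu)$ and $b=(b^\nu)$ respectively. A system is \emph{normal} if no two of its leading derivatives belong to the same dependent variable; this is what we mean by the absence of syzygies. Scalar equations and systems in Kovalevskaya form are normal, and some dependent variables may be left free.

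All expressions are evaluated on solutions, so they are analytic functions of finitely many of $(x,a,b)$. We allow complex values, and extend functions holomorphically when changing variables. Let $\cO$, $\cO_u$ and $\cO_g$ be the rings of germs at a base point of functions of $(x,a,b)$, $(x,a)$ and $(x,b)$. A statement holds \emph{generically} if every nonempty open set has a nonempty open subset on which it holds. In proving such a statement, we may move the base point finitely many times to avoid poles and changes of rank. We use the fact that jets of analytic solutions are dense, which follows from generic involutivity and the Cartan--K\"ahler theorem (see Malgrange \cite{Mal}).

A \emph{family} of conservation laws is a current $F\in\cO^N$ with $\Div F=D_iF^i=0$. Equivalently, $F$ is an $(N-1)$-form that is closed under $\ud=\ud x^i\wedge D_i$. Two families are \emph{equivalent}, written $F\sim F'$, if $F-F'=\ud G$ for a form $G$ with coefficients in $\cO$. We call a family \emph{linearizable} if it is equivalent to one with components
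\begin{equation}\label{green}
\lambda\cdot B^i\mu,\qquad\text{where}\quad \sD=B^i(x)D_i+B^0(x),\quad \sD\mu=0,\quad \sD^\dag\lambda=0,
\end{equation}
for some matrices $B^0,\dots,B^N$ and finite vectors $\lambda(x,[u])$ and $\mu(x,[g])$. This is the current of \eqref{HK}, composed with a differential substitution $\mu$ from the given constraints to linear ones.

A function is \emph{separable} if it lies in $\cO_u\cO_g$, the set of finite sums of products.

\begin{lemma}\label{sep}
Generically, a family $F^i=F^i_r(x,a)\mu^r(x,b)$ with separable components has the form \eqref{green}, with the same $\mu$.
\end{lemma}
\begin{proof}
Choose a basis $\lambda_l$ for the span of all $F^i_r$ and $D_iF^i_r$ over the meromorphic functions of $x$. Write $F^i_r=\lambda_l(B^i)^l_r$ and $D_iF^i_r=\lambda_l(B^0)^l_r$, so that $\sD^\dag\lambda=0$. As $0=\Div F=\lambda\cdot\sD\mu$ for each fixed $b$, the independence of the $\lambda_l$ gives $\sD\mu=0$.
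\end{proof}

Let $V=v^i(x)D_i$ be a nowhere-zero vector field, possibly complex. A \emph{first integral along $V$} is a function annihilated by $V$. We call $V$ a \emph{common direction} if there are first integrals $I(x,[u])$ and $J(x,[g])$ along $V$, neither of which is a function of $x$ alone. Proportional directions are identified. Let $\cO_V$ be the ring of germs $\Phi(x,a,J)$, where $J$ is any finite list of first integrals of the constraints along $V$. Let $\cL\subset\cO_g$ be the set of functions that satisfy a nontrivial linear homogeneous PDE whose coefficients depend on $x$ only. Both $\cO_V$ and $\cL$ are modules over the differential operators with such coefficients: for $\cO_V$, straighten $V$, and for $\cL$, use the Ore property.

\subsection{Linearization and multipliers}

Let $\delta$ be the exterior derivative with respect to $a$, and let $P_u$ be the free $\cO_u$-module on the $\delta a^\nu$. The $D_i$ act on $P_u$ by commuting with $\delta$, so $P_u$ is a finitely generated module over $\cD_u=\cO_u[D_1,\dots,D_N]$. Define $\delta_g$ and $P_g$ similarly, using $b$.

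Suppose that $\cA=0$ is normal, with $m$ equations, $M$ dependent variables and $m\times M$ linearization operator $\ell$. Each principal derivative is the leading term of exactly one derivative of a row of $\ell$, with coefficient $1$. Therefore
\begin{equation}\label{res}
0\longrightarrow\cD_u^m\overset{\cdot\,\ell}{\longrightarrow}\cD_u^M\longrightarrow P_u\longrightarrow0
\end{equation}
is exact and splits over $\cO_u$. The rest of this subsection is the argument for Vinogradov's two-line theorem \cite{Vin,KV}, with coefficients.

For a $\cD_u$-module $Y$, let $H^q(Y)$ be the $\ud$-cohomology of forms with coefficients in $Y$. Filtering $Y\otimes\cD_u$ by the order of the second factor gives the Koszul complex of $\xi_1,\dots,\xi_N$ on $Y[\xi]$. So $H^q(Y\otimes\cD_u)=0$ for $q<N$, and integration by parts identifies $H^N(Y\otimes\cD_u)$ with $Y$. From \eqref{res},
\begin{equation}\label{two}
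H^q(Y\otimes P_u)=0\quad(q\le N-2),\qquad H^{N-1}(Y\otimes P_u)\cong\{Q\in Y^m:\ell^\dag Q=0\},
\end{equation}
naturally in $Y$. The \emph{multiplier} of a family $F$ is the element $Q\in\cO^m$ that corresponds to $\delta F$. It is the usual multiplier, evaluated on solutions, and it depends only on the equivalence class of $F$. By naturality, a linearizable family has a separable multiplier.

\begin{lemma}\label{mult}
Let $\cA=0$ be normal, and centre $a$ at the base point. Let $\cS\subset\cO$ be a $\cD_u$-submodule that is preserved by each $\partial/\partial a^\nu$ and by the maps $f\mapsto\int_0^1s^pf(x,sa,b)\,\ud s$, $p\geq0$. If the multiplier of $F$ lies in $\cS^m$, then $F\sim F_0+\widetilde F$, where $F_0\in\cO_g^N$ and $\widetilde F\in\cS^N$.
\end{lemma}
\begin{proof}
Let $\Omega^{p,q}$ be the space of $q$-forms with coefficients in $(\cO/\cS)\otimes\Lambda^pP_u$, with signs chosen so that $\ud$ and $\delta$ anticommute. The Poincar\'e homotopy in $a$ descends to this quotient. So $\delta$ is exact for $p\ge1$, and its kernel for $p=0$ consists of the forms that have representatives with coefficients in $\cO_g$. As $\Lambda^pP_u$ is a direct summand of $\Lambda^{p-1}P_u\otimes P_u$, \eqref{two} shows that $\ud$ is exact for $p\geq1$, $q\le N-2$.

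The multiplier vanishes modulo $\cS$, so $\delta F=\ud G_1$. Successively, we obtain $G_p\in\Omega^{p,N-1-p}$ with $\delta G_p=\ud G_{p+1}$ and $\delta G_{N-1}=0$. Starting from $H_N=0$ and working backwards, we can solve $G_p+\ud H_{p+1}=\delta H_p$. Then $\delta(F+\ud H_1)=0$, as required.
\end{proof}

\subsection{Pure modules and their directions}

Let $K$ be a field of characteristic zero with commuting derivations $D_i$. The rings
\[
\cD=K[D_1,\dots,D_N],\qquad\cD'=K[D_1,\dots,D_{N-1}]
\]
are Noetherian domains, so a finitely generated torsion-free module over either embeds in a free module. Let $\Sigma$ be the skew field of fractions of $\cD'$; the order and the principal symbol $\sigma$ extend to $\Sigma$. Tensor products of $\cD$-modules are taken over $K$, with the Leibniz rule.

We use the following standard facts (see Bj\"ork \cite{Bj}). The characteristic variety $\Ch Y\subset\overline K^N$ of a finitely generated $\cD$-module is the support of $\gr Y$, for any good filtration. Its dimension is the growth exponent of the filtration, and it is a proper subvariety exactly when $Y$ is torsion. For a submodule $Y'$, the induced filtration is good and $\Ch Y=\Ch Y'\cup\Ch(Y/Y')$. These statements also hold when the derivations have positive rational weights, provided that $\gr\cD$ is a commutative polynomial ring. For torsion modules, the unweighted multiplicity $e(Y)\in\mathbb Z_{\geq0}$ in dimension $N-1$ is additive in exact sequences.

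Call a finitely generated module \emph{thin} if $\dim\Ch Y\le N-2$, that is, if it is torsion with $e(Y)=0$. A module is \emph{pure} if it has no nonzero thin submodule; it need not be torsion. The constraints are \emph{pure} if $P_g$ is pure over the field of meromorphic functions of $(x,b)$, and similarly for $\cA=0$. Informally, no nonzero linear differential expression in the general solution of the linearized system is determined by functions of at most $N-2$ variables.

\emph{Every normal system is pure.} Indeed, for each parametric derivative there is an $i$ such that it remains parametric under all differentiations with respect to the variables other than $x^i$. Apply this to the leading term of a nonzero element of the module. The corresponding derivatives of that element have distinct leading terms, so they are independent.

For $V=v^iD_i\ne0$ with $v^i\in K$, call $y\in Y$ \emph{$V$-finite} if it lies in a finite-dimensional $V$-invariant subspace. Let $T_V(Y)$ be the set of such elements, and call $V$ a \emph{direction of $Y$} if $T_V(Y)\neq0$. These notions are unchanged by scaling $V$, and $V$-finiteness is preserved by extensions of modules. After scaling and renumbering,
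\begin{equation}\label{V}
V=D_N-\sum_{i<N}c^iD_i .
\end{equation}
Then $\cD=\bigoplus_j\cD'V^j$, and $[V,\cdot\,]$ preserves $\cD'$ and $\Sigma$ without raising the order. If $W$ is $V$-invariant, so is $W+\sum_{i<N}KD_iW$. Hence $T_V(Y)$ is a submodule. The characteristic variety of a finitely generated $V$-finite module lies in the hyperplane $\sigma(V)=0$.

\begin{lemma}\label{basic}
Let $Y$ be a finitely generated $\cD$-module.
\begin{enumerate}
\item[(i)] If $Y$ is torsion then, after a generic constant linear change of the $D_i$, it is finitely generated over $\cD'$, and it is pure if and only if it embeds in some $(\cD')^n$.
\item[(ii)] The submodules $\Tors Y$ and $T_V(Y)$ commute with extension of the differential field $K$, and such extensions preserve purity.
\item[(iii)] If $Y$ is pure, there is a nonzero polynomial over $K$ that is divisible by $\sigma(V)$ for every direction $V$ of $Y$ over any extension of $K$. The sum of the $T_V(Y)$ is direct. If $V$ involves $D_N$, then $T_V(Y)$ is torsion-free over $\cD'$.
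\item[(iv)] Let $Y$ embed in $(\cD')^n$, and let $V$ have the form \eqref{V}. Suppose that $\Sigma\otimes_{\cD'}Y$ is spanned by $y_1,\dots,y_k$, where $Vy_i=\sum s_{ij}y_j$ and $\ord s_{ij}\le0$. Then $Y=T_V(Y)$.
\item[(v)] If $Y$ is pure, then $Y/T_V(Y)$ is pure and does not have the direction $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Annihilate each generator by a nonzero operator, and make the product $p$ of their symbols monic in $\xi_N$. This gives finite generation. An element annihilated by $0\ne s\in\cD'$ generates a module whose characteristic variety lies in $p=\sigma(s)=0$, and so is thin. Conversely, thin modules are $\cD'$-torsion, by their growth.

(ii) The embedding of $Y/\Tors Y$ in a free module survives field extension. So does the embedding of $\Tors Y$ given by (i). For a finite-dimensional subspace $W$, the map $W\to Y/W$ induced by $V$ is $K$-linear. Repeatedly replacing $W$ by the kernel yields its largest invariant subspace, by a process that commutes with field extension.

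(iii) Use the polynomial $p$ for $\Tors Y$. By purity, a nonzero $T_V$ has the whole hyperplane $\sigma(V)=0$ as its characteristic variety. A failure of either remaining assertion would give a nonzero submodule whose characteristic variety has codimension at least two.

(iv) For $y\in Y$, the coefficients in $V^ly=\sum s_{l,j}y_j$ can be chosen with orders bounded independently of $l$. So the images of the $V^ly$ in $(\cD')^n$ have bounded order, and they span a finite-dimensional space.

(v) Suppose that $Y'/T_V(Y)$ is thin. Apply (i) to $Y'$, with $V$ in the form \eqref{V}. Then $\Sigma\otimes Y'=\Sigma\otimes T_V(Y)$ is spanned by a finite-dimensional $V$-invariant space, so $Y'=T_V(Y)$ by (iv). The last assertion holds because extensions preserve $V$-finiteness.
\end{proof}

We shall twice use the following observation.
\begin{quote}
$(*)$\quad If $\Xi\subset Y_1\otimes Y_2$ is finite-dimensional and $V$-invariant, then the smallest subspace $W$ with $\Xi\subset Y_1\otimes W$ is $V$-invariant.
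\end{quote}
For if $\pi:W\to Y_2/W$ is the linear map induced by $V$, then $(1\otimes\pi)\Xi=0$, so $\ker\pi=W$.

The passage from invariant contact forms to first integrals is familiar from Darboux integrability (see Anderson \& Kamran \cite{AK}). We need this version.

\begin{lemma}\label{integrals}
If the coefficients of $V$ depend on $x$ only then, generically, $T_V(K\otimes P_g)$ is spanned by the differentials $\delta_gJ$ of first integrals along $V$, for every differential field $K\supset\cO_g$. The same holds for $P_u$.
\end{lemma}
\begin{proof}
By Lemma \ref{basic}(ii), take $K$ to be the field of meromorphic functions on a connected open set. Let $P=K\otimes P_g$, and let $W$ be a finite-dimensional invariant subspace that generates $T_V(P)$. Regard $W$ as a Pfaffian system in finitely many $b^\nu$, with $x$ as a parameter. Its Cartan system is the smallest $W'\supset W$ such that the image of $\delta_gW$ in $\Lambda^2(P/W)$ lies in $\Lambda^2(W'/W)$. That image is $V$-invariant, so $W'$ is invariant by $(*)$.

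A Cartan system of constant rank is completely integrable \cite[Chapter II]{EDS}. So $W'$ has a basis $\delta_gf^1,\dots,\delta_gf^n$, and invariance gives $Vf=h(x,f)$. This system of ordinary differential equations has $n$ first integrals whose differentials span $W'$. In coordinates that straighten $V$, their total derivatives are also first integrals, and the differentials of all these span $T_V(P)$.
\end{proof}

\section{Products of solutions of linear systems}

A torsion element of $Y_1\otimes Y_2$ is a bilinear expression in the solutions of two linear systems which itself satisfies a linear PDE. To find these elements, we compare weighted symbols. The next lemma is an elementary form of algebraic microlocalization (see van den Essen \cite{vdE}), and the subsequent choice of weights is the Newton polygon method (see Laurent \cite{Lau}).

Take $V$ as in \eqref{V}. Give $D_1,\dots,D_{N-1}$ weight $1$, and give $V$ a weight $r\in\frac1q\mathbb Z$, $r>0$. Commutators lower the weighted order by at least $1/q$, so $\gr\cD=K[\eta,\tau]$, where $\eta_i=\sigma(D_i)$ and $\tau=\sigma(V)$.

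\begin{lemma}\label{local}
Let $Y$ be a finitely generated torsion module with a good weighted filtration. Let $p$ be an irreducible weighted-homogeneous polynomial whose zero set lies in $\Ch Y'$ for every nonzero submodule $Y'$. Then $Y$ has a separated filtration, compatible with the weighted order, whose graded module embeds in the localization $(\gr Y)_{(p)}$.
\end{lemma}
\begin{proof}
The kernel of $\gr Y\to(\gr Y)_{(p)}$ is graded and finitely generated, so it is annihilated by a homogeneous $h\notin(p)$. Choose $H\in\cD$ with symbol $h$. For $y\in Y$, the sequence
\[
o_n(y)=\ord(H^ny)-n\ord H
\]
is nonincreasing; let $o(y)\ge-\infty$ be its limit. If $o(y)$ is finite, the sequence is eventually constant. Then $h^{-n}\sigma(H^ny)$ is eventually a fixed nonzero element of $(\gr Y)_{(p)}$, which we take as the new symbol of $y$.

For $A\in\cD$,
\[
H^nAy=\sum_{j=0}^n\binom nj(\ad H)^j(A)\,H^{n-j}y,
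\]
and the $j$-th term has order at most $\ord A+n\ord H-j/q+o_{n-j}(y)$. Separating the cases $j\le n/2$ and $j>n/2$ shows that $o(Ay)\le\ord A+o(y)$. It also shows that, if $o(y)$ is finite and $n$ is large, only the term $j=0$ can attain this bound. So $o$ defines a compatible filtration, and the new symbol embeds its graded module $K[\eta,\tau]$-linearly.

The elements with $o(y)=-\infty$ form a submodule $Y'$. Their original symbols vanish in $(\gr Y)_{(p)}$, so $\Ch Y'$ does not contain the zero set of $p$. Hence $Y'=0$.
\end{proof}

A finitely generated torsion module is \emph{critical} if it is not thin but all of its proper quotients are thin. It is then pure, and any two of its nonzero submodules meet nontrivially. A nonzero pure torsion module has a critical submodule (minimize $e$). A finitely generated torsion module that is not thin has a critical quotient (by the ascending chain condition).

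\begin{lemma}\label{product}
Let $K$ be algebraically closed. If $Y_1$ and $Y_2$ are pure, then so is $Y_1\otimes Y_2$, and
\begin{equation}\label{tors}
\Tors(Y_1\otimes Y_2)=\bigoplus_VT_V(Y_1)\otimes T_V(Y_2).
\end{equation}
Consequently, if $Y$ is pure and $d\geq2$, then $\Sym^dY$ is pure and $\Tors(\Sym^dY)=\bigoplus_V\Sym^dT_V(Y)$.
\end{lemma}
\begin{proof}
We may assume that the $Y_i$ are finitely generated. Taking leading terms in the second factor shows that $Y_1\otimes\cD$ is torsion-free over $\cD$ and that $Y_1\otimes\cD'$ is torsion-free over $\cD'$. The first fact and its mirror image reduce the problem to torsion $Y_i$. The second then gives purity, by Lemma \ref{basic}(i). The right-hand side of \eqref{tors} is clearly torsion.

\smallskip
\noindent\emph{Step 1. Suppose that $Y_i$ has a critical submodule $S_i$ which is essential (it meets every nonzero submodule). If $Y_1\otimes Y_2$ has nonzero torsion, then $S_1$ and $S_2$ share a direction.}

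Let $Aw=0$, where $A\in\cD$ and $w\in Y_1\otimes Y_2$ are nonzero. Apply Lemma \ref{basic}(i) to $S_1\oplus S_2$, and choose $0\neq y_i\in S_i$. For $V$ as in \eqref{V}, the minimal polynomial of $y_i$ in the $\Sigma[V]$-module $\Sigma\otimes_{\cD'}S_i$ has the form
\[
L_i=V^{m_i}+\sum_{j=1}^{m_i}l_{ij}V^{m_i-j},\qquad l_{ij}\in\Sigma,\quad m_i\geq1 .
\]
Let $r=\max_{i,j}(\ord l_{ij})/j$. If $r\le0$, then Lemma \ref{basic}(iv) shows that both $y_i$ are $V$-finite, as required.

Suppose that $r>0$, and give $V$ weight $r$. Let $p_i\in K[\eta,\tau]$ be any irreducible polynomial that involves $\tau$ and divides $\sigma(L_i)$ in $K(\eta)[\tau]$. It is weighted-homogeneous; let $Z_i$ be its zero set. Every operator that annihilates $y_i$ is a left multiple of $L_i$, so its symbol is divisible by $p_i$. Thus $Z_i\subset\Ch S_i$. As $S_i$ is critical and essential, Lemma \ref{local} applies to $Y_i$ and $p_i$.

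Use the tensor product of the resulting filtrations. They are separated, so finite-dimensional subspaces have adapted bases, and $w$ has a nonzero symbol in $(\gr Y_1)_{(p_1)}\otimes(\gr Y_2)_{(p_2)}$. This symbol is annihilated by $\sigma(A)(\xi+\xi')$, where $\xi$ and $\xi'$ are the variables $(\eta,\tau)$ on the two factors. That tensor product has a finite filtration with factors $K(Z_1)\otimes K(Z_2)$, which is a domain because $K$ is algebraically closed. Therefore $\sigma(A)$ vanishes on $Z_1+Z_2$.

The closure of $Z_1+Z_2$ is thus a proper irreducible variety. It contains both hypersurfaces, because each $Z_i$ contains $0$. So $Z_1=Z_2$ is closed under addition and, in characteristic zero, it is a hyperplane. This holds for all choices of $p_1$ and $p_2$. Hence $\sigma(L_1)$ and $\sigma(L_2)$ are powers of a single form $\tau-\sum\gamma^i\eta_i$. By the definition of $r$, some $\gamma^i$ is nonzero, and homogeneity forces $r=1$.

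Now replace $V$ by $V-\sum\gamma^iD_i$. The unweighted symbols of the $L_i$ become powers of the new $\tau$, so the new value of $r$ is less than $1$. We have shown that $r>0$ implies $r=1$, so the new value satisfies $r\le0$.

\smallskip
\noindent\emph{Step 2. In general, if $Y_1\otimes Y_2$ has nonzero torsion, then $Y_1$ and $Y_2$ share a direction.}

In a finitely generated pure torsion module $Y$, take a maximal direct sum $\bigoplus S_k$ of critical submodules. It is finite and essential. Let $N_k$ be maximal among the submodules that contain $\bigoplus_{j\ne k}S_j$ and meet $S_k$ trivially. Then $S_k$ is essential in $Y/N_k$, and $Y$ embeds in $\bigoplus Y/N_k$. Each $Y/N_k$ is pure, and it has at most one direction because the sum of its submodules $T_V$ is direct. Embed $Y_1$ and $Y_2$ in this way and apply Step 1.

\smallskip
\noindent\emph{Step 3. Proof of \eqref{tors}.}

Let $w$ be torsion. If $Y_2/N_k$ has the direction $V$, the image of $w$ in $(Y_1/T_V(Y_1))\otimes(Y_2/N_k)$ is zero, by Step 2 and Lemma \ref{basic}(v). If it has no direction, the image in $Y_1\otimes(Y_2/N_k)$ is zero. So $w\in(\bigoplus T_V(Y_1))\otimes Y_2$. By symmetry, $w\in\bigoplus_{V,V'}T_V(Y_1)\otimes T_{V'}(Y_2)$, and the summands with $V\neq V'$ are torsion-free by Step 2.

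Finally, induction gives $\Tors(Y^{\otimes d})=\bigoplus T_V(Y)^{\otimes d}$. Now take symmetric parts.
\end{proof}

Multipliers satisfy the adjoint of the linearized system, so we also need to transfer directions across the adjoint. If an $m\times M$ matrix $\ell$ over $\cD$ has independent rows, then $\ell^\dag$ has rank $m$ over the skew field of fractions. Hence $\cD^m/\cD^M\ell^\dag$ is a torsion module.

\begin{lemma}\label{dual}
Let $\ell$ have independent rows. If $\cD^m/\cD^M\ell^\dag$ has a nonzero pure $V$-finite quotient $S$, then $V$ is a direction of $\cD^M/\cD^m\ell$.
\end{lemma}
\begin{proof}
Take $V$ as in \eqref{V}. Then $S=\cD'W$ for a finite-dimensional invariant $W$, and $S$ is torsion-free over $\cD'$. For large $n$, the $\cD'$-linear maps $\phi:S\to\cD'$ with $\ord\phi(W)\le n$ form a nonzero finite-dimensional right $K$-space. This space is preserved by the operation that takes $\phi$ to the map $y\mapsto[V,\phi(y)]-\phi(Vy)$. So a basis, written as a row $\phi=(\phi_1,\dots,\phi_k)$, satisfies
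\[
V\phi(y)-\phi(Vy)=\phi(y)(V+f)
\]
for some matrix $f$ over $K$. Thus $\phi$ is a nonzero $\cD$-linear map from $S$ to $\cD^k/\cD^k(V+f)\cong(\cD')^k$.

The images of the $m$ generators form a nonzero matrix $X$ over $\cD'$, with $\ell^\dag X=Z(V+f)$ for some matrix $Z$ over $\cD$. Taking adjoints gives $(V+f)^\dag Z^\dag=X^\dag\ell$. So the rows of $Z^\dag$ span a $V$-invariant subspace of $\cD^M/\cD^m\ell$. If this subspace were zero, then $Z^\dag=U\ell$ for some $U$, and so $X=U^\dag(V+f)$. This is impossible, because $X$ is nonzero and has degree zero in $V$.
\end{proof}

\section{Conservation laws that depend nonlinearly on functions of $x$}

\begin{theorem}\label{main}
Suppose that $\cA=0$ is normal and that the constraints are pure (for instance, normal).
\begin{enumerate}
\item[(a)] Generically, the set $\cV$ of common directions is finite, and any given family is equivalent to
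\begin{equation}\label{form}
F_0(x,[g])+\sum_{r=1}^nF_r(x,[u])\,\mu^r(x,[g])+\sum_{V\in\cV}F_V(x,[u],J_V).
\end{equation}
Here $F_0$ is a conserved current of the constraints alone, each $\mu^r$ belongs to $\cL$, and $J_V$ is a finite list of first integrals of the constraints along $V$.
\item[(b)] Every locally defined family is generically linearizable if and only if there is no common direction on any open set.
\end{enumerate}
\end{theorem}

Part (b) is symmetric in $u$ and $g$, so it also holds when the constraints are normal and $\cA=0$ is merely pure. A real linearizable family has a real representation \eqref{green}: take real parts and then apply Lemma \ref{sep}.

\begin{proof}[Proof of (a)]
By Lemma \ref{basic}(iii), the number of common directions on connected open sets is bounded. Within any given open set, choose a connected open subset on which this number is maximal, and let $\cV$ be its set of common directions. No further common direction exists on a smaller set. Choose the base point so that Lemma \ref{integrals} applies to each $V\in\cV$.

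\smallskip
\noindent\emph{Step 1. Taylor expansion in $g$.}

Take independent copies $u_1,u_2,\dots$ of $u$, with parametric derivatives $a_j$ and linearization operators $\ell_j$. Let $K$ be the algebraic closure of the field of meromorphic germs in finitely many of $(x,b,a_1,a_2,\dots)$. Put $P=K\otimes P_g$ and $T_V=T_V(P)$.

Let $\cR$ be the ring of formal power series over $K$ in variables $\beta^\nu$, each series involving only finitely many of them. For a function $f$, let $\hat f\in\cR$ be the Taylor series obtained by replacing $b$ by $b+\beta$. Extend the $D_i$ to $\cR$ by
\[
D_i\beta^\nu=\widehat{D_ib^\nu}-D_ib^\nu .
\]
Then $D_i\hat f=\widehat{D_if}$, so $\cR$ is a $\cD$-module. The series with no terms of degree less than $d$ form a submodule $\fm^d$, and $\fm^d/\fm^{d+1}=\Sym^dP$.

Choose $z^\nu\in\cO_g$ whose differentials form a basis of $P$. Include, for each $V\in\cV$, a set $z_V$ of first integrals whose differentials form a basis of $T_V$. If $\delta_gf$ lies in the span of certain $\delta_gz^\nu$ then, by the rank theorem, $f$ generically depends on $b$ only through those $z^\nu$. So $\hat f$ is a series in the corresponding $\zeta^\nu=\hat z^\nu-z^\nu$. It follows that the $\zeta^\nu$ may be used as the variables in $\cR$, and that the series in $\zeta_V$ alone form a submodule $\cR_V$. Set
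\[
\cR_0=K+\sum_{V\in\cV}\cR_V,\qquad\overline\cR=\cR/\cR_0 .
\]
Passing to $\overline\cR$ simply deletes certain monomials in $\zeta$, so the induced filtration $\overline\fm^{\,d}$ is separated. By Lemma \ref{product},
\begin{equation}\label{graded}
\Tors\big(\overline\fm^{\,d}/\overline\fm^{\,d+1}\big)\cong\bigoplus_{V\notin\cV}\Sym^dT_V\qquad(d\geq2),
\end{equation}
and this module is pure.

Let $Q$ be the multiplier of the family, and put $Q_j=Q(x,a_j,b)$. Then $\ell_j^\dag\hat Q_j=0$, because $\ell_j$ is independent of $b$. So the submodule $Y_j\subset\overline\cR$ generated by the components of $\hat Q_1,\dots,\hat Q_j$ is torsion. Each nonzero graded piece of $Y_j\cap\overline\fm^{\,2}$ embeds in \eqref{graded}, and so contributes at least $1$ to the multiplicity. Therefore
\begin{equation}\label{count}
Y_j\cap\overline\fm^{\,2}\ \text{ has at most $e(Y_j)$ nonzero graded pieces.}
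\end{equation}
In particular, $Y_j\cap\overline\fm^{\,2}$ has a finite filtration in which each factor is $V$-finite for some direction $V\notin\cV$ of $P$.

\smallskip
\noindent\emph{Step 2. The multiplicities $e(Y_j)$ are bounded.}

The module $\overline\cR/\overline\fm^{\,2}$ is a quotient of $P$, so it is Noetherian. Hence $Y_j=Y_{j-1}+(Y_j\cap\overline\fm^{\,2})$ for all large $j$. It is enough to show that $Y_j/Y_{j-1}$ is then thin.

If not, it has a critical quotient $S$. As $S$ is a quotient of $Y_j\cap\overline\fm^{\,2}$, it has a nonzero $V$-finite submodule for some direction $V\notin\cV$ of $P$. The quotient $S/T_V(S)$ is both thin and pure, so $S=T_V(S)$. But $S$ is generated by the components of $\hat Q_j$, so it is also a quotient of $\cD^m/\cD^M\ell_j^\dag$. By Lemma \ref{dual}, $V$ is a direction of $K\otimes P_{u_j}$.

Scale one coefficient of $V$ to $1$. By Lemma \ref{basic}(iii), the others are algebraic over the meromorphic functions of $(x,b)$, and also over those of $(x,a_j)$. By Lemma \ref{basic}(ii), $V$ and a nonzero finite-dimensional invariant subspace of each module are defined over a finite extension of the meromorphic functions of $(x,a_j,b)$. Choose an analytic branch of this extension near a generic point. The coefficients of $V$ are then independent of both $a_j$ and $b$. By Lemma \ref{integrals}, $V$ is a common direction on some smaller open set. This contradicts the choice of $\cV$.

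\smallskip
\noindent\emph{Step 3. The form of the multiplier.}

By \eqref{count} and Step 2, $\bigcup_jY_j$ has only finitely many nonzero graded pieces. It therefore embeds in $\overline\cR/\overline\fm^{\,d}$ for some $d$. All $\hat Q_j$ involve the same finite set of variables, so their components span a finite-dimensional subspace of $\overline\cR$. Thus, for each component $q$ of $Q$, there is a relation
\[
\hat q_j-\sum_{i<j}c_i\hat q_i\in\cR_0 .
\]
This is a linear condition on the $c_i$, so they may be taken to be meromorphic in $(x,b,a_1,\dots,a_j)$. Near a generic point, it states that
\[
q(x,a_j,\tilde z)-\sum_{i<j}c_i\,q(x,a_i,\tilde z),
\]
as a function of new variables $\tilde z$, is a constant plus a sum of functions of the separate sets $\tilde z_V$. Fix $b$ in the $c_i$, substitute analytic solutions for $u_1,\dots,u_{j-1}$, and rename $(a_j,\tilde z)$ as $(a,z)$. When an analytic solution is substituted for $u$, the equation $\ell^\dag Q=0$ becomes a linear system of rank $m$ whose coefficients depend on $x$ only. So each $q(x,a_i(x),z)$ belongs to $\cL$. We conclude that the components of $Q$ lie in
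\[
\cS=\cO_u\cL+\sum_{V\in\cV}\cO_V .
\]

This module satisfies the hypotheses of Lemma \ref{mult}, so the family is equivalent to $F_0+\widetilde F$ with $\widetilde F\in\cS^N$. Finally, evaluate $\widetilde F$ on one analytic solution $u$, and transfer the result (which lies in $\cS^N\cap\cO_g^N$) from $\widetilde F$ to $F_0$. Then $F_0$ is the value of a family on that solution, so it is conserved.
\end{proof}

\begin{proof}[Proof of (b)]
If there is no common direction, \eqref{form} is separable and Lemma \ref{sep} applies.

Conversely, let $V=v^iD_i$ be a common direction, with first integrals $I(x,a)$ and $J(x,b)$. Scale $V$ so that $D_iv^i=0$, and number the variables so that $v^N\neq0$. Then
\[
F^i=e^{IJ}v^i
\]
is a family. We show that its multiplier is not separable on any open set.

Lift $\delta I$ to $\theta\in\cD_u^M$. By \eqref{res}, $V\theta=A\ell$ for a row $A$ of operators. Write $A=VA_1+A_2$, where $A_2$ does not involve $D_N$. Replacing $\theta$ by $\theta-A_1\ell$, we may assume that $A=A_2$. Moreover, $A\ne0$ because $\delta I\neq0$. Now $\delta F^i=Je^{IJ}v^i\delta I$ lifts to a current whose divergence is $Je^{IJ}A\ell$, so $Q=A^\dag(Je^{IJ})$. By Lemma \ref{basic}(iii),
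\[
\delta_gQ=A^\dag\big((1+IJ)e^{IJ}\delta_gJ\big)\neq0 .
\]
Therefore some component of $Q$ is the product of $e^{IJ}$ and a nonzero separable function.

If $Q$ were separable, $e^{IJ}$ would be a ratio of separable functions. Fix $x$, and restrict $a$ and $b$ to holomorphic curves through a generic point on which $I=s$ and $J=c$ are parameters. Then the functions $s\mapsto e^{cs}$, for all $c$ in an open set, lie in one finitely generated field over $\mathbb C$. This is impossible, because exponentials with rationally independent exponents are algebraically independent.
\end{proof}

Hydon \& King's theorem produces a linear PDE from a linear family. The same conclusion can now be drawn from any family that couples $u$ to a solution of a normal system.

\begin{corollary}\label{cor}
For a normal system $\cA=0$, the following are equivalent.
\begin{enumerate}
\item[(i)] For some normal constraints, there is a locally defined family that is not generically equivalent to a sum $F_1(x,[u])+F_2(x,[g])$ of conserved currents.
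\item[(ii)] Some locally defined $\lambda(x,[u])$, which is not a function of $x$ alone, satisfies a nontrivial linear homogeneous PDE whose coefficients depend on $x$ only.
\end{enumerate}
\end{corollary}
\begin{proof}
If (ii) fails, apply Theorem \ref{main}(a) with $u$ and $g$ interchanged. Then $\cV$ is empty and each $\mu^r$ is a function of $x$, so (i) fails. If $A\lambda=0$ as in (ii), we may take $A$ and $\lambda$ to be real. The constraint $A^\dag g=0$ is normal, and Green's identity gives a family whose multiplier with respect to this constraint is $\lambda$. For a sum $F_1+F_2$, that multiplier would be independent of $[u]$.
\end{proof}

\section{Two independent variables}

When $N=2$, the terms $F_V$ in \eqref{form} can be determined completely. Write currents as $1$-forms. For each $V\in\cV$, choose a function $y_V(x)$ with $Vy_V=0$ and $\ud y_V\ne0$.

\begin{theorem}\label{plane}
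Let $N=2$, let $\cA=0$ be normal, and let the constraints be pure. Generically, any given family is equivalent to the sum of a family \eqref{green} and
\begin{equation}\label{darboux}
\sum_{V\in\cV}\Phi_V(y_V,I_V,J_V)\,\ud y_V ,
\end{equation}
where $I_V(x,[u])$ and $J_V(x,[g])$ are finite lists of first integrals along $V$. Conversely, every such sum is a family.
\end{theorem}
\begin{proof}
The converse is immediate. Take the family in the form \eqref{form}, and discard $F_0$, which is conserved and separable. Fix $V\in\cV$, and use coordinates $(t,y)$ with $V=D_t$ and $y=y_V$. Let $C$ be the field of meromorphic first integrals of the constraints along $V$. We allow coefficients from $C$ in $\cO_V$, as their poles can be avoided.

\smallskip
\noindent\emph{Step 1. $\Div F_V\in\cO_uC$.}

The divergence of $\sum F_r\mu^r$ can be written as $\sum\alpha_k\nu_k$, where $\nu_k\in\cL$ and the $\alpha_k\in\cO_u$ are independent over the functions of $x$. Evaluate the identity
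\[
\sum_k\alpha_k\nu_k+\sum_{V'\in\cV}\Div F_{V'}=0
\]
at suitable fixed values of $a$, and solve for the $\nu_k$. This gives $\nu_k=\sum_{V'}\nu_{k,V'}$, where $\nu_{k,V'}\in\cO_{V'}\cap\cO_g$.

The sum of the $T_{V'}$ is direct. So if a sum of elements of the various $\cO_{V'}$ is zero, each term is independent of $b$. It follows that $\Div F_V+\sum\alpha_k\nu_{k,V}\in\cO_u$. It also follows that an operator which annihilates $\nu_k$ maps $\nu_{k,V}$ to a function of $x$, so $\nu_{k,V}\in\cL$.

Thus $\hat\nu_{k,V}$ generates a torsion submodule of $\cR_V$. As in \eqref{count}, this has finitely many nonzero graded pieces. Each lies in some $\Sym^dT_V$, so $\hat\nu_{k,V}$ is $V$-finite. Fixing $b$ in the coefficients of a linear relation between its $D_t$-derivatives gives a linear ordinary differential equation for $\nu_{k,V}$, with coefficients depending on $x$ only. Hence $\nu_{k,V}$ is a combination of fundamental solutions of this equation, with coefficients in $C$.

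\smallskip
\noindent\emph{Step 2. Removal of the $\ud t$ component.}

Write $F_V=\rho\,\ud y+\kappa\,\ud t$, and let $\cI=D_t\cO_V+\cO_uC$. This $C$-space is preserved by $D_y$, and by differentiation and integration with respect to independent first integrals $J^\nu$. By Step 1, $D_y\kappa\in\cI$.

Let $E$ be the $C$-span of the differentials $\delta_gJ$ of first integrals. Its elements are annihilated by $D_t$, so a $C$-basis of $E$ remains independent over $K$. The image of $\delta_g\kappa$ in $(\cO_V/\cI)\otimes_CE$ is annihilated by $D_y$. By $(*)$, its right-hand factors span a finite-dimensional space that is invariant under $D_y$, as well as $D_t$. This space generates a thin submodule of $P$, so it is zero. Therefore each $\partial\kappa/\partial J^\nu$ belongs to $\cI$, and integration gives $\kappa\in\cI$.

After subtracting an exact form, we have $F_V=\Psi\,\ud y+\kappa'\,\ud t$, where $\Psi\in\cO_V$ and $\kappa'\in\cO_uC$.

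\smallskip
\noindent\emph{Step 3. Extraction of a first integral.}

By Steps 1 and 2, $D_t\Psi=\sum\gamma_k(x,a)\phi_k(y,J)$, where the $\phi_k$ may be taken to be independent over the functions of $y$. Evaluation at fixed $J$ commutes with $D_t$. Using suitable values of $J$ and solving for the $\gamma_k$, we obtain $\gamma_k=D_t\psi_k$ with $\psi_k\in\cO_u$. So $\Phi_V=\Psi-\sum\psi_k\phi_k$ is a first integral along $V$.

As $\delta\Phi_V$ is annihilated by $V$, Lemma \ref{integrals} shows that $\Phi_V$ depends on $a$ only through first integrals $I_V$. Hence $\Phi_V=\Phi_V(y,I_V,J_V)$. Do this for each $V\in\cV$. What remains after subtracting \eqref{darboux} is conserved and separable, so Lemma \ref{sep} completes the proof.
\end{proof}

\section{Examples}

\begin{example}
Consider a scalar evolution equation $u_t=f(x,t,u,u_x,\dots)$ of order $n\ge2$. If $I$ has order $k$, then $D_tI$ has order $k+n$ and $D_xI$ has order $k+1$. So every first integral is a function of $(x,t)$. By Theorem \ref{main}, every family with pure constraints is generically linearizable. The first family in the Introduction is an instance.

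For the curve-shortening equation $u_t=u_{xx}/(1+u_x^2)$, more is true. Let $A=\sum r_{ij}(x,t)D_t^iD_x^j$ be nonzero, and let $n$ now be the largest value of $2i+j$ that occurs. If $\lambda$ has order $k$ then, writing $u_k=D_x^ku$,
\[
\frac{\partial(A\lambda)}{\partial u_{k+n}}=\frac{\partial\lambda}{\partial u_k}\sum_{2i+j=n}r_{ij}(1+u_x^2)^{-i}\neq0 .
\]
By Corollary \ref{cor}, no conservation law couples this equation nontrivially to the general solution of any normal system with the same independent variables.
\end{example}

\begin{example}
Take the Liouville equation $u_{xt}=e^u$ with the nonlinear constraint $g_{xt}=e^g$. The symbol of any direction divides that of $D_xD_t$. Both $D_t$ and $D_x$ are common directions, because of the first integrals $u_{xx}-\frac12u_x^2$ and $u_{tt}-\frac12u_t^2$ and their counterparts for $g$. By Theorem \ref{plane}, every family, of any order, is generically equivalent to the sum of a family \eqref{green} and
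\[
\Phi_1(x,I_1,J_1)\,\ud x+\Phi_2(t,I_2,J_2)\,\ud t,
\]
where $(I_1,J_1)$ and $(I_2,J_2)$ are first integrals along $D_t$ and $D_x$ respectively. The proof of Theorem \ref{main}(b) shows that these terms need not be linearizable.
\end{example}

\begin{example}\label{sharp}
The hypotheses of Theorem \ref{main} cannot be omitted. With independent variables $(t,x,y^1,\dots,y^{N-2})$, consider
\[
u_t+uu_x=0,\qquad g_t=g_x=0 .
\]
The PDE is normal. It has no direction whose coefficients are independent of $u$, because its symbol is that of $D_t+uD_x$. So there is no common direction. Nevertheless, where $g\ne0$, there is a family
\[
D_t\{e^{gu}\}+D_x\{(u-g^{-1})e^{gu}\},
\]
whose multiplier $ge^{gu}$ is not separable. This family is not linearizable. Here $g$ is an arbitrary function of $N-2$ variables, which is exactly the threshold in the definition of purity. Interchanging $u$ and $g$ gives a counterexample in which the constraints are normal but the system is not.
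\end{example}

\section{Concluding remarks}

For a normal system with pure constraints, the linearity assumed in Noether $1\frac12$ is automatic, up to a differential substitution, precisely when there is no common direction. In the presence of common directions, Theorem \ref{main}(a) confines all further nonlinear dependence on $g$ to first integrals. Theorem \ref{plane} determines the exceptional terms for $N=2$. For $N\geq3$, we have not reduced them beyond the form \eqref{form}.

The results are local and analytic, and they concern generic points. They are stated for a fixed choice of independent variables. As in \cite[Section 4]{HK}, they apply to functions that involve dependent variables whenever a hodograph transformation turns the arguments into independent variables and the transformed systems satisfy the hypotheses.

\end{document}
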